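# Holographic Surface Defects to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the two-point function of the stress tensor multiplet in 6d $\mathcal N=(2,0)$ theories with a $\frac12$-BPS surface defect from one loop to all loops. The loop expansion is summed by a wave equation in the backreacted geometry, which we show is separable when the defect is labeled by a staircase Young diagram. One continued fraction then gives the dimensions and OPE coefficients of the exchanged long multiplets, at each loop order for all but finitely many transverse spins. We give explicit two-loop data. For diagrams of general shape we obtain the unmixed tree-level spectrum and the leading logarithms at all loops.

---

**Introduction.** Two-point functions of bulk operators are the simplest observables that probe infinitely many operators on a conformal defect. In holographic theories they describe supergravitons scattering off a brane in AdS, and bootstrap methods have made them computable at tree level [1–3]. A well-studied example is the $\frac12$-BPS surface defect of the 6d $(2,0)$ theory, dual to M2 branes along AdS$_3\subset$ AdS$_7\times$S$^4$. Its tree-level correlators are known for all Kaluza–Klein (KK) modes [3] and were recently packaged into a generating function [4]. Chen, Gimenez-Grau, Paul and Zhou [5] went one order further: by gluing tree-level data they found the one-loop Mellin amplitude of the lowest KK mode. Its flat-space limit was checked in [6], and the method has since been applied to giant gravitons [7]. We know of no result for the surface defect correlator beyond one loop, where gluing would require one-loop input from a whole KK tower.

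In this paper we compute the correlator of [5] to all orders. With $N$ M5 branes and $Q$ M2 branes, the bulk and defect anomaly coefficients scale as $c\sim N^3$ and $d\sim QN$. Taking $N\to\infty$ at fixed $g=d/c$, the reduced correlator is expanded as

$$\mathcal H=\sum_{n}g^n\,\mathcal H^{(n)}. \tag{1}$$

The terms $n=0,1,2$ are the free, tree-level and one-loop correlators of [5]. Our result (23) gives $\mathcal H^{(n)}$ for every $n$ as a conformal block expansion with explicit rational coefficients.

The result has two limitations. First, it fixes the contributions with transverse spin $s\ge 2n-2$. Lower spins are sensitive to short distances near the branes, much like the contact terms left open in [5]. Second, beyond one loop the correlator depends on the Young diagram with $Q$ boxes that labels the defect, and we solve the case of a staircase diagram. The tree-level spectrum (25) and the leading logarithms (26) do not depend on the shape.

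Our strategy rests on the fact that the diagrams of order $g^n$ are bulk tree graphs attached to the branes at $n$ points. Their sum is a propagator in the backreacted geometry. We compute it for a superdescendant obeying a scalar wave equation and recover $\mathcal H$ by supersymmetry. This idea, and the use of Heun equations, come from work on heavy states [8,9]. The new ingredient is that the eleven-dimensional wave equation separates exactly in a family of defect backgrounds. We work in classical supergravity and use the standard holographic dictionary.

**Kinematics.** We follow the conventions of [5]. The superprimary $\mathcal S_2(x,u)$ of the stress tensor multiplet has the two-point function

$$\langle\!\langle \mathcal S_2\mathcal S_2\rangle\!\rangle=\frac{(u_1\cdot\theta)^2(u_2\cdot\theta)^2}{|x_1^i|^4|x_2^i|^4}\big(\mathcal F_{\rm prot}+\mathrm R\,\mathcal H(z,\bar z)\big). \tag{2}$$

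Here $x^i$ are transverse coordinates, $\theta$ is the R-symmetry direction of the defect, and $\mathrm R$ is fixed by supersymmetry. The combinations $\mathcal B=(1-z)(1-\bar z)/(z+\bar z)$ and $\mathcal D=\sqrt{z\bar z}/(z+\bar z)$ of the cross ratios vanish in the bulk and defect OPE limits.

The long defect multiplets of interest have a superprimary of dimension $\widehat\Delta$, transverse spin $s$ and $SO(4)$ R-symmetry rank $r$. Only $r=0$ appears in (2), and each such multiplet contributes one block [2,5]:

$$\mathcal H\big|_{\rm long}=\sum P\,\widehat f_{\widehat\Delta+2,s},\qquad \widehat f_{\Delta,s}=\frac{(z\bar z)^{\frac{\Delta-s}{2}}}{1-z\bar z}\,\frac{z^{s+1}-\bar z^{s+1}}{z-\bar z}. \tag{3}$$

The protected exchanges are fixed by the chiral algebra [2], in which $\mathcal S_2$ becomes the Virasoro stress tensor. Their connected contribution is therefore linear in $g$, and we omit them. We will use the labels

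$$A=\widehat\Delta+1,\quad S=s+1,\quad C=r+1,\quad h=\tfrac{A-S}{2},\quad \bar h=\tfrac{A+S}{2}. \tag{4}$$

At $g=0$ the half-twist $h$ is an integer $L\geq C+1$, with degeneracy $L-C$. For $r=0$ the free correlator gives the sum over degenerate multiplets [5]

$$\sum P^{(0)}=\tfrac1{24}\,A\,S\,h\,\bar h. \tag{5}$$

**Wave equation.** The backreacted geometries are fibrations of AdS$_3\times$S$^3\times$S$^3$ over the upper half plane $w=x+iy$ [10,11]. They are determined by a density $0\le\varrho\le1$ on the real axis through

$$U(x,y)=-\int\frac{\varrho(\xi)\,d\xi}{\sqrt{(x-\xi)^2+y^2}}. \tag{6}$$

Up to translation and rescaling, $\varrho$ consists of $N$ unit blocks at positions $\frac12\lambda_i-i$, where $\lambda_i$ are the row lengths of the Young diagram. We normalize $\int\varrho=\frac12$, which fixes the AdS radius. The stress tensor one-point function, and hence $d$, is proportional to the excess of the variance of $\varrho$ over its vacuum value [12]. We set

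$$g=4\,{\rm Var}(\varrho)-\tfrac1{12}\simeq \frac{Q}{2N^2}. \tag{7}$$

The tree-level comparison below confirms that this is $d/c$ as normalized in [5].

Acting on a long superprimary with all four left-moving supercharges gives a spin-2 operator of dimension $\widehat\Delta+2$, with the same $s$ and $r$. It is dual to a graviton that is transverse and traceless along AdS$_3$. The internal wavefunction $\psi$ of such a graviton obeys the massless scalar equation [13]. With $\psi=y^{-3/2}\phi$, this equation becomes (see the Supplemental Material)

$$\mathcal L\phi\equiv\Big[\nabla^2+\frac{\frac14-C^2}{y^2}+h\bar h\,\frac{\partial_yU}{y}-\frac{h^2+\bar h^2-C^2}{4}\,|\nabla U|^2\Big]\phi=0. \tag{8}$$

Normalizable solutions determine the allowed values of $A$. Their norm is $\mathcal N=\int dx\,dy\,\phi\,(\partial_{A^2}\mathcal L)\,\phi$.

For $r=0$ a solution falls off as $\psi\to\psi_\infty|w|^{-3}$. The quantity $\psi_\infty^2/\mathcal N$ measures the squared coupling of the spin-2 operator to the bulk stress tensor. Supersymmetry relates it to $P$:

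$$P=\mathcal R(A,S)\,\psi_\infty^2/\mathcal N, \tag{9}$$

where $\mathcal R$ is rational in $A$ and independent of the background.

To see this, take $u\cdot\theta\ne0$. The eight Poincaré supercharges that annihilate $\mathcal S_2(x,u)$ and the eight preserved by the defect then span all sixteen. The stress tensor can thus be reached from $\mathcal S_2$ using preserved supercharges and derivatives. Ward identities express its coupling through the couplings of $\mathcal S_2$ to the multiplet, and these are fixed by $P$ because the long superblock is unique. Only the superconformal algebra enters, so the ratio is a universal rational function of $\widehat\Delta$. A rational function is determined by its values at $\widehat\Delta=s+4,s+6,\ldots$, so we will be able to read off $\mathcal R$ at $g=0$.

**Separation of variables.** Consider the staircase $\lambda_i\simeq2(M-i)$ for $i\le M$, built from steps much larger than one box and much smaller than $M$. The geometry is smooth. Away from the real axis, $\varrho$ may be replaced by its local average, as for the superstar of $\mathcal N=4$ SYM [14]. With $\tau=M/N$,

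$$\varrho=\begin{cases}1,&-\frac12<\xi<-\frac\tau2,\\[2pt] \frac12,&|\xi|<\frac\tau2,\end{cases}\qquad\quad g=\frac{\tau^2}{2}-\frac{\tau^4}{4}. \tag{10}$$

Let $p(X)=(X^2-1)(1-\tau X)$. We introduce coordinates $-1<Y<1<X<1/\tau$ by

$$w=\frac{(XY-1)\big(1-\frac\tau2(X+Y)\big)+i\sqrt{-p(X)p(Y)}}{(X-Y)^2}. \tag{11}$$

The AdS$_7$ boundary is the corner $X=Y=1$, and the half-filled segment is the side $X=1/\tau$. The potential is additive in these coordinates:

$$U=\log\frac{1+Y}{1+X}+\frac12\log\frac{1-\tau X}{1-\tau Y}. \tag{12}$$

As shown in the Supplemental Material, the ansatz $\phi=(-p(X)p(Y))^{1/4}\chi_+(X)\chi_-(Y)$ reduces (8) to two Heun equations $\mathsf H_\pm\chi_\pm=E\chi_\pm$ with a common eigenvalue. The operators are

$$\mathsf H_\pm=\partial\,p\,\partial-\tau X+\frac{\alpha_\pm^2}{4}\,\frac{2+\tau-\tau X}{X+1}-\frac{(1-\tau)C^2}{2(X-1)}-\frac{\tau^2\mu_\pm^2\,(X^2-1)}{4(1-\tau X)}, \tag{13}$$

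where $X\to Y$ for the lower sign, and

$$\alpha_+=-A,\qquad \alpha_-=S,\qquad \mu_\pm^2=\tfrac18\big(6C^2+3\alpha_\mp^2-\alpha_\pm^2\big). \tag{14}$$

Regularity selects the exponent $C/2$ at $X=1$ and $Y=1$, and the exponent $S/2$ at $Y=-1$.

**Defect spectrum.** Let $\mathsf H_0$ denote (13) at $\tau=0$. Its normalizable eigenfunctions are the Jacobi functions $|X-1|^{C/2}(X+1)^{\alpha_\pm/2}P_{j_\pm}^{(C,\alpha_\pm)}(X)$. Their eigenvalues are $(\nu_\pm^2-1)/4$, where

$$\nu_+=A-C-1-2j_+,\qquad \nu_-=S+C+1+2j_-,\qquad j_\pm=0,1,\ldots \tag{15}$$

One boundary condition remains. For $1\ll X\ll1/\tau$ the two solutions behave as $X^{(-1\mp\nu)/2}$. The true condition is imposed at $X\sim1/\tau$, where the steps of the staircase are resolved. It relates growing and decaying solutions at that scale, so at $X\sim1$ the growing ones are suppressed by $\tau^{\nu}$, or by $\tau^{(\nu+\nu')/2}$ between different channels. Resonances do not spoil this estimate for the Euclidean correlator, whose spectral integral runs over imaginary $A$.

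Since $\nu\ge s+3$, keeping only the decaying solution changes the spin-$s$ part of $\mathcal H$ by $O(\tau^{s+3})$, up to logarithms. This is negligible at order $g^n\sim\tau^{2n}$ when $s\ge2n-2$, which is the bound stated in the introduction.

The perturbation theory can now be summed, because $\mathsf H_\pm$ is tridiagonal in the Jacobi basis, as is classical for Heun equations [15]. Dropping the label $\pm$, direct substitution gives

$$(1-\tau X)^{-\frac\mu2}\,\mathsf H\,(1-\tau X)^{\frac\mu2}=\mathsf H_0-\tfrac\tau2\{X,\mathsf H_0\}-\tfrac{\tau\mu}2[\mathsf H_0,X]+\tfrac\tau4(\alpha^2-2C^2). \tag{16}$$

By the Jacobi recurrence, multiplication by $X$ has diagonal entries $(\alpha^2-C^2)/(\nu^2-1)$. The product of its two entries linking $\nu=m\pm1$ is
$$\frac{[m^2-(\alpha+C)^2][m^2-(\alpha-C)^2]}{4m^2(m^2-1)}.$$
Hence $4\mathsf H+1+\tau C^2$ has diagonal entries $\nu^2$ and off-diagonal products $\tau^2T(m)$, with

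$$T_\pm(m)=\frac{[m^2-(\alpha_\pm+C)^2]\,[m^2-(\alpha_\pm-C)^2]\,(m^2-4\mu_\pm^2)}{4(m^2-1)}. \tag{17}$$

Its eigenvalue $\Lambda=4E+1+\tau C^2$ therefore satisfies

$$\Lambda=\nu^2+\left[\cfrac{\tau^2\,T(\nu+1)}{\Lambda-(\nu+2)^2-\cfrac{\tau^2\,T(\nu+3)}{\Lambda-(\nu+4)^2-\cdots}}+(\nu\to-\nu)\right]. \tag{18}$$

At the values (15), one of the two fractions terminates because $T$ vanishes at the bottom of the Jacobi tower. We keep $\nu$ free and write $\Lambda_\pm(\nu)=\nu^2+O(\tau^2)$ for the solution obtained by iteration. Every order is a rational function.

The two eigenvalues must agree, so the spectrum is given by

$$\Phi(A)\equiv\Lambda_+(\nu_+)-\Lambda_-(\nu_-)=0. \tag{19}$$

At $\tau=0$ this sets $h=L=C+1+j_++j_-$, with the expected degeneracy $L-C$. For $\tau\neq0$ each pair $(j_+,j_-)$ labels an eigenstate of the dilatation operator, so operator mixing is already resolved.

**OPE coefficients.** We now set $C=1$ and normalize $\chi_\pm\to|X-1|^{1/2}$ at the corner. There $|w|\simeq(1-\tau)/(X-Y)$ and $\psi=(X-Y)\chi_+\chi_-/y$, which gives $\psi_\infty=\frac12(1-\tau)^2$.

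The Hellmann–Feynman theorem gives $\mathcal N=\frac{\Phi'(A)}{8A}\int\chi_+^2\int\chi_-^2$. The two integrals are evaluated in the Supplemental Material:

$$\int\chi_\pm^2=\frac{\pm\,32\,(1-\tau)^2}{(\alpha_\pm^2-\Lambda)\,\Lambda_\pm'}. \tag{20}$$

Here $\Lambda'_\pm$ is $\partial_\nu\Lambda_\pm$ at fixed $A$ and $S$, evaluated at $\nu_\pm$. The factors of $1-\tau$ cancel, leaving

$$\frac{\psi_\infty^2}{\mathcal N}=\frac{A\,(A^2-\Lambda)(\Lambda-S^2)\,\Lambda_+'\Lambda_-'}{512\,\Phi'(A)}. \tag{21}$$

At $\tau=0$ this equals $A\nu(A^2-\nu^2)(\nu^2-S^2)/256$, with $\nu=S+2,S+4,\ldots,A-2$. Summing over $\nu$ with (S7) and comparing with (5), we find

$$\mathcal R=\frac{4S}{(h^2-1)(\bar h^2-1)}. \tag{22}$$

**All-loop correlator.** Combining (3), (9), (21) and (22), we arrive at our main result:

$$\boxed{\;\mathcal H\big|_{\rm long}=\sum_{s,\,j_\pm\ge0}\ \mathop{\rm Res}_{A=S+2L}\ \frac{AS\,(A^2-\Lambda_+)(\Lambda_--S^2)\,\Lambda_+'\Lambda_-'}{128\,(h^2-1)(\bar h^2-1)\,(\Lambda_+-\Lambda_-)}\;\widehat f_{A+1,s}\;} \tag{23}$$

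Here $L=2+j_++j_-$, and $\Lambda_\pm=\Lambda_\pm(\nu_\pm)$ is defined by (14), (15), (17) and (18) with $C=1$. One substitutes $\tau^2=1-\sqrt{1-4g}$ and expands in $g$ before taking the residue. At order $g^n$ the pole has order $n+1$, and the formula holds for $s\geq 2n-2$. The three orders of $\Lambda$ needed at two loops are written out in (S6).

We now examine the first few orders.

- *Tree level.* Expanding (17) shows that the two functions differ by a single term:

$$T_+(m)-T_-(m)=\frac{8\,\Pi}{m^2-1},\qquad \Pi=h\bar h\,(h^2-C^2)(\bar h^2-C^2). \tag{24}$$

  With $\nu=\nu_-$ and $\widehat\gamma=\widehat\Delta-2L-s$, equation (19) becomes $2\nu\widehat\gamma+12\tau^2\Pi/[(\nu^2-1)(\nu^2-4)]=0$ at first order. The unmixed anomalous dimensions of all these long multiplets are therefore

$$\widehat\gamma^{(1)}=-\frac{12\,h\bar h\,(h^2-C^2)(\bar h^2-C^2)}{(J+1)(J+2)(J+3)(J+4)(J+5)},\qquad J=s+r+2j_-. \tag{25}$$

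  For $r=0$, the sum (S8) gives $\sum P^{(0)}\widehat\gamma^{(1)}=-\frac12h^2(h^2-1)\bar h$. This agrees with [5] for every twist and spin.

- *Leading logarithms.* For any diagram with both sides of order $\sqrt g\,N$, the potential differs from the vacuum by a dipole proportional to $g$. Higher multipoles are $O(g^{3/2})$. The first-order data are thus independent of the shape, and so is

$$\mathcal H^{(n)}\big|_{\log^n\mathcal D}=\sum_{L,s}\sum_{\nu}\frac{AS\,\nu\,(A^2-\nu^2)(\nu^2-S^2)}{64\,(h^2-1)(\bar h^2-1)}\,\frac{(\widehat\gamma^{(1)})^n}{n!}\,\widehat f_{A+1,s}. \tag{26}$$

  Here $A=S+2L$ and $\nu=J+3=S+2,S+4,\ldots,A-2$. For $n=2$, the coefficients at $L=2$ and $L=3$ are
$$\frac{216\,\bar h}{\bar h^2-4},\qquad \frac{5184\,\bar h\,(\bar h^2+21)}{(\bar h^2-4)(\bar h^2-9)}.$$
  Both match the coefficients obtained by gluing in [5].

- *Two loops.* We display the twist-4 family, $r=j_\pm=0$. It is simplest in terms of the exact $\bar h=s+3+\widehat\gamma/2$ and $v_k=1/(\bar h^2-k^2)$:

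$$\begin{aligned}\widehat\gamma={}&-72\,g\,v_2+g^2\big(900v_2+10152v_2^2-900v_4\big)\\&+g^3\Big(-\tfrac{414009}{8}v_2-389340v_2^2-2150064v_2^3+27648v_3\\&\qquad\quad+24930v_4-21600v_4^2-\tfrac{6615}{8}v_6\Big)+O(g^4).\end{aligned} \tag{27}$$

  The poles at $\bar h=4$ and $\bar h=6$ correspond to $s=1$ and $s=3$, just below the one-loop and two-loop spin bounds.

  At large $\bar h$, the one-loop term has no $\bar h^{-2}$ piece, and the two-loop term has neither $\bar h^{-2}$ nor $\bar h^{-4}$. Large-spin perturbation theory [16] leads one to expect these cancellations. The first two powers come from bulk exchanges built from one and two copies of $\mathcal S_2$, whose expectation values are exactly of order $g$ and $g^2$.

- *Bulk channel at one loop.* For the same family, write $P=\widehat P\,d\bar h/ds$. Then

$$\begin{aligned}\widehat P={}&\tfrac1{12}\bar h(\bar h^2-4)-7g\bar h+g^2\bar h\,\big(27v_0+120v_1+144v_1^2\\&+2058v_2-216v_2^2-1728v_2^3-2205v_4-3600v_4^2\big)+O(g^3).\end{aligned} \tag{28}$$

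  As $\mathcal D\to0$, the block becomes $\mathcal D^{6+\widehat\gamma}\,t^{\bar h+3+\widehat\gamma/2}$ with $t=1/(1+\mathcal B)$. A sum $\sum_s t^s/(s-s_0)$ contains the term $-t^{s_0}\log\mathcal B$. The coefficient of $\log\mathcal B$ is therefore minus the sum of the residues in $\bar h$ of $\widehat P$ times the block. It is unaffected by any finite set of spins. Using (27) and (28),

$$\begin{aligned}\mathcal H^{(2)}\big|_{\mathcal D^6\log\mathcal B}={}&(-216+648\mathcal B-1728\mathcal B^2)\log^2\mathcal D\\&+(-450+1566\mathcal B+1044\mathcal B^2)\log\mathcal D\\&+225\mathcal B+\tfrac{28917}{2}\mathcal B^2+O(\mathcal B^3).\end{aligned} \tag{29}$$

  Every coefficient agrees with the $\mathcal D^6$ terms of Eqs. (SM-19)–(SM-21) of [5]. Those were derived from four-point functions in AdS$_7\times$S$^4$, which play no role here. This is an independent test of both the second-order solution and the factor (22). We have not carried out this comparison at higher twist.

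**Discussion.** We have summed the defect loop expansion of the stress tensor multiplet two-point function for staircase defects, and obtained its leading logarithms for general shapes. Several questions remain.

First, (25) depends on the degenerate state only through $J$, the angular momentum in the eight directions transverse to the M2 branes. Similar formulas in AdS$_5\times$S$^5$ are tied to hidden conformal symmetry [17]. Here the background is not conformally flat, and the simplification comes from separability. It would be interesting to relate this to the structure found in [4].

Second, (23) is a block expansion. We have not resummed it in position or Mellin space, where one could study the two-loop flat-space limit.

Third, (8) holds for every Young diagram, and it still separates if the density $\frac12$ in (10) is replaced by another constant. This gives a starting point for studying the dependence on the shape. Fixing the low spins requires solving (8) where the steps are resolved.

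Finally, the same eigenfunctions should determine the correlators of higher KK modes, once the single-particle operators are identified in the subleading terms of $\psi$ at large $|w|$.

---

## Supplemental Material

### Wave equation and its separation

The metric is
$$ds^2=f_1^2\,ds^2_{{\rm AdS}_3}+f_2^2\,ds^2_{S^3}+f_3^2\,ds^2_{S^3}+\Omega^2|dw|^2.$$
We use Eqs. (2.1)–(2.6) of [11] with $\gamma=-\frac12$, where our $\Omega^2$ is their $2\Omega^2$. Their function $G$ equals $-i+y(\partial_x+i\partial_y)U$. Substituting it gives $f_1f_2f_3\propto y$ and

$$\frac{\Omega^2}{f_1^2}=\frac{\partial_yU}{4y}-\frac{|\nabla U|^2}{8},\qquad \frac{\Omega^2}{f_2^2}=\frac{\partial_yU}{4y}+\frac{|\nabla U|^2}{8},\qquad \frac{\Omega^2}{f_3^2}=\frac1{y^2}-\frac{|\nabla U|^2}{4}. \tag{S1}$$

A spin-2 mode of dimension $\widehat\Delta+2$ has AdS$_3$ mass squared $A^2-1$. The scalar equation is then

$$y^{-3}\nabla\cdot(y^3\nabla\psi)+\Omega^2\Big[\frac{A^2-1}{f_1^2}-\frac{S^2-1}{f_2^2}-\frac{C^2-1}{f_3^2}\Big]\psi=0. \tag{S2}$$

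Inserting (S1) gives (8). The Klein–Gordon weight $\Omega^2/f_1^2$ equals $\partial_{A^2}\mathcal L$, which gives the norm $\mathcal N$.

The real part of the numerator of (11) is symmetric and quadratic in each variable. It equals $p(Y)+\frac12p'(Y)(X-Y)+O((X-Y)^2)$. These properties imply the Cauchy–Riemann equations

$$\sqrt{p(X)}\,\partial_Xx=\sqrt{-p(Y)}\,\partial_Yy,\qquad \sqrt{-p(Y)}\,\partial_Yx=-\sqrt{p(X)}\,\partial_Xy.$$

Thus $|dw|^2$ is conformal to $dX^2/p(X)-dY^2/p(Y)$. We drop the conformal factor, which multiplies every term of (8). The sides $Y=-1$ and $X=1/\tau$ map to the two segments in (10).

From (12) we have $p(X)\,\partial_XU=q(X)$ and $p(Y)\,\partial_YU=-q(Y)$, where
$$q(X)=\tfrac\tau2(X-1)^2-(X-1).$$
Because $q$ is quadratic, $2[q(X)-q(Y)]/(X-Y)=q'(X)+q'(Y)$. Using this and $y=\sqrt{-p(X)p(Y)}/(X-Y)^2$, we find

$$\begin{aligned}\frac1{y^2}&=|\nabla\log y|^2=\Big[\frac{p'^2}{4p}-\frac{p''}{3}\Big]_X-\Big[\frac{p'^2}{4p}-\frac{p''}{3}\Big]_Y,\\ \frac{\partial_yU}{y}&=-\nabla^2U=\Big[\frac{p'q}{2p}-q'\Big]_X+\Big[\frac{p'q}{2p}-q'\Big]_Y,\\ |\nabla U|^2&=\Big[\frac{q^2}{p}\Big]_X-\Big[\frac{q^2}{p}\Big]_Y.\end{aligned} \tag{S3}$$

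The second line says that (12) is an axisymmetric harmonic function in three dimensions. It also vanishes at $w=\infty$ and behaves as $2\varrho\log y$ near the real axis. It therefore coincides with (6).

Removing the factor $(-p(X)p(Y))^{1/4}$ from $\phi$ turns $\mathcal L$ into the difference of the two operators

$$\partial\,p\,\partial+\frac{p''}{6}-C^2\Big(\frac{p'^2}{4p}-\frac{p''}{3}\Big)\pm h\bar h\Big(\frac{p'q}{2p}-q'\Big)-(h^2+\bar h^2-C^2)\,\frac{q^2}{4p}. \tag{S4}$$

By partial fractions these equal (13), up to a constant that is the same for both signs and cancels in the difference.

### Normalization integrals

To prove (20), set $C=1+\delta$ and treat $\alpha_\pm$ and $\mu_\pm$ as independent parameters. The operator (13) depends only on $C^2$. It therefore has a second family of eigenfunctions $\widetilde\chi_\pm$, with exponent $-C/2$ at $X=1$. Their eigenvalues are given by the same function $\Lambda_\pm(\nu)$, with $C\to-C$ in (15). Raising $j_\pm$ by one gives $\widetilde\nu_\pm=\nu_\pm\pm2\delta$, so
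$$\widetilde E-E=\pm\tfrac12\,\delta\,\Lambda'_\pm+O(\delta^2).$$

With $p_1=p'(1)=2(1-\tau)$, the Frobenius expansion of the second solution is

$$\widetilde\chi_\pm\propto|X-1|^{-C/2}\Big[1+\frac{\alpha_\pm^2-\Lambda+O(\delta)}{4p_1\delta}\,(X-1)+\ldots\Big]. \tag{S5}$$

Normalize the second term to $|X-1|^{1-C/2}$. Then $\widetilde\chi_\pm\to\chi_\pm$ as $\delta\to0$, and the first term has coefficient $\pm4p_1\delta/(\alpha_\pm^2-\Lambda)$.

In Green's identity only the endpoint $X=1$ contributes. For $\chi_+$, the integral over $(1,\infty)$ converges at order $\tau^{2n}$, and the other boundary term vanishes, when $\nu>2n$. This is again our spin bound. For both signs we obtain

$$(\widetilde E-E)\int\chi_\pm\widetilde\chi_\pm=\frac{4p_1^2\,\delta}{\alpha_\pm^2-\Lambda}+O(\delta^2).$$

Taking $\delta\to0$ gives (20).

### Explicit expansions

Let $e_k=-4k(\nu+k)$ and $K_k=T(\nu+2k-1)/e_k$. Iterating (18) gives $\Lambda=\nu^2+\sum_k\tau^{2k}\Lambda^{(k)}$, with

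$$\begin{aligned}\Lambda^{(1)}&=K_1+(\nu\to-\nu),\\ \Lambda^{(2)}&=\frac{K_1}{e_1}\big(K_2-\Lambda^{(1)}\big)+(\nu\to-\nu),\\ \Lambda^{(3)}&=\frac{K_1}{e_1}\Big[\frac{(K_2-\Lambda^{(1)})^2}{e_1}+\frac{K_2(K_3-\Lambda^{(1)})}{e_2}-\Lambda^{(2)}\Big]+(\nu\to-\nu).\end{aligned} \tag{S6}$$

For integer $h$, the sums over $\nu=S+2,S+4,\ldots,A-2$ used in the main text are

$$\sum_\nu\nu\,(A^2-\nu^2)(\nu^2-S^2)=\tfrac83\,h\bar h\,(h^2-1)(\bar h^2-1), \tag{S7}$$

$$\sum_\nu\frac{(A^2-\nu^2)(\nu^2-S^2)}{(\nu^2-1)(\nu^2-4)}=\frac{8h(h^2-1)}{3AS}. \tag{S8}$$

For (S7), put $\nu=\bar h+k$ and use $\sum(h^2-k^2)=\frac23h(h^2-1)$ and $\sum k^2(h^2-k^2)=\frac2{15}h(h^2-1)(h^2-4)$. The sum (S8) telescopes after partial fractions in $\nu^2$.

For the twist-4 family, put $h=2+\epsilon$, so that $\widehat\gamma=2\epsilon$. The function $\Lambda_-$ has $\nu=\bar h-\epsilon$ and $4\mu^2=h^2+\bar h^2+4h\bar h+3$. The function $\Lambda_+$ follows from $\bar h\to-\bar h$. Only one fraction in (18) contributes to the eigenvalue, with

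$$K_k=-\frac{(k+1)(\nu+k-2)(\nu+k-1)\big[(\nu+2k-1)^2-4\mu^2\big]}{(\nu+k)(\nu+2k-2)(\nu+2k)}.$$

Then $\Phi=4\bar h\big(\epsilon-\sum a_{kl}\,\tau^{2k}\epsilon^l\big)$, where

$$\begin{aligned}a_{10}={}&-18v_2,\qquad a_{11}=-12v_1+72v_2^2,\\ a_{12}={}&-12v_1+24v_1^2+18v_2-18v_2^2-288v_2^3,\\ a_{20}={}&72v_1+\tfrac{99}{2}v_2+1269v_2^2+1296v_2^3-\tfrac{225}{2}v_4,\\ a_{21}={}&-276v_1-432v_1^2+486v_2-144v_2^2-11448v_2^3-15552v_2^4-210v_4+900v_4^2,\\ a_{30}={}&3672v_1+1728v_1^2-\tfrac{839385}{128}v_2-\tfrac{48087}{4}v_2^2-151551v_2^3-291600v_2^4\\&-186624v_2^5+1728v_3+\tfrac{9675}{8}v_4-\tfrac{6615}{128}v_6.\end{aligned}$$

Solving $\Phi=0$ with $\tau^2=2g+2g^2+4g^3+\ldots$ gives (27).

For the OPE coefficient, the $\nu$ derivative acts on both fractions in (18). With $y_k=1/(\bar h+k)$, the result is

$$(\Lambda_--S^2)\,\Lambda_-'=8\nu(\nu-1)\big[1+\tau^2(w_{10}+\epsilon\,w_{11})+\tau^4w_{20}+\ldots\big],$$

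$$\begin{aligned}w_{10}&=-12y_1+15y_2-9y_2^2,\\ w_{11}&=-3y_1-24y_1^2+9y_2+15y_2^2-18y_2^3,\\ w_{20}&=-426y_1+216y_1^2+\tfrac{5991}{16}y_2+\tfrac{1449}{4}y_2^2-\tfrac{1701}{4}y_2^3+\tfrac{243}{2}y_2^4+\tfrac{825}{16}y_4-\tfrac{225}{8}y_4^2.\end{aligned}$$

The factor $(A^2-\Lambda_+)\Lambda_+'$ follows from $\bar h\to-\bar h$. Passing from $P$ to $\widehat P$ replaces $\Phi'(A)$ in (21) by $\frac12\partial_\epsilon\Phi$ at fixed $\bar h$. This gives (28).
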